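\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\advance\textwidth20mm \advance\hoffset-10mm
\advance\textheight20mm \advance\voffset-10mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sph{\mathbb{S}^{d-1}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[A short proof of sharp Pitt's inequality]
{A short proof of sharp Pitt's inequality\\ for the generalized Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp $L^{2}$ Pitt inequality for the
$(k,a)$-generalized Fourier transform $\cF_{k,a}$, a theorem of Gorbachev,
Ivanov, and Tikhonov. On each spherical component, the weighted norm of
$\cF_{k,a}(f)$ equals the norm of a Weyl fractional integral, as one checks on
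exponentials. Minkowski's inequality then gives the sharp constant as a beta
integral. Bessel functions and the Mellin transform are not used. The
logarithmic uncertainty principle follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\langle x,y\rangle$ and $|x|$ denote the Euclidean scalar product and norm
in $\R^{d}$. Fix a root system $R\subset\R^{d}$, a multiplicity function
$k\ge 0$ on $R$ invariant under the reflection group, and a number $a>0$. Put
\[
\lambda_{k}=\frac{d}{2}-1+\frac12\sum_{\alpha\in R}k(\alpha),\qquad
v_{k}(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)},
\]
\[
d\mu_{k,a}(x)=c_{k,a}|x|^{a-2}v_{k}(x)\,dx,
\]
where $c_{k,a}>0$ is a normalizing constant whose value will not matter. We
always assume that $2\lambda_{k}+a>0$, and we write $\|\cdot\|$ for the norm of
$L^{2}(\R^{d},d\mu_{k,a})$.

The $(k,a)$-generalized Fourier transform of S.~Ben Sa\"{\i}d, T.~Kobayashi,
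and B.~{\O}rsted \cite{BKO} is the unitary operator
\begin{equation}\label{def}
\cF_{k,a}=\exp\Bigl(\frac{i\pi}{2a}\,(2\lambda_{k}+a)\Bigr)
\exp\Bigl(\frac{i\pi}{2a}\,\Delta_{k,a}\Bigr),\qquad
\Delta_{k,a}=|x|^{2-a}\Delta_{k}-|x|^{a},
\end{equation}
on this space, $\Delta_{k}$ being the Dunkl Laplacian. The choice $a=2$ gives
the Dunkl transform, which for $k\equiv0$ is the Fourier transform.

Our purpose is to give a simple proof of Pitt's inequality
\begin{equation}\label{pitt}
\bigl\||y|^{-\beta}\cF_{k,a}(f)(y)\bigr\|\le
C(\beta,k,a)\bigl\||x|^{\beta}f(x)\bigr\|,\qquad
0\le\beta<\lambda_{k}+\frac a2,
\end{equation}
and of the sharpness, on the Schwartz space $\cS(\R^{d})$, of the constant
\begin{equation}\label{const}
C(\beta,k,a)=a^{-2\beta/a}\,
\frac{\Gamma\bigl(a^{-1}(\lambda_{k}+a/2-\beta)\bigr)}
{\Gamma\bigl(a^{-1}(\lambda_{k}+a/2+\beta)\bigr)}.
\end{equation}
This result is due to D.~Gorbachev, V.~Ivanov, and S.~Tikhonov
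\cite[Th.~4.1]{GIT}. They state it for $4\lambda_{k}+a\ge0$ and point out in
\cite[Remark~5.1]{GIT} that $2\lambda_{k}+a>0$ is enough. We treat this larger
range.

For the Fourier transform, \eqref{pitt} goes back to I.~Herbst \cite{Her},
W.~Beckner \cite{Bec}, and D.~Yafaev \cite{Yaf}; see also \cite{MVS}. The
Hankel transform was handled by S.~Omri \cite{Omr}, the one-dimensional Dunkl
transform by F.~Soltani \cite{Sol}, and the general Dunkl transform in
\cite{GITd}. The proofs in \cite{Bec,MVS,Omr} pass through Stein--Weiss
inequalities for Riesz potentials.

For general $k$ and $a$, the simplest proof known to us is that of
\cite{GIT,GITd}, which follows Yafaev. After an expansion in $k$-spherical
harmonics, it has four steps. The Bochner identity reduces $\cF_{k,a}$ to
Hankel transforms. These are diagonalized by computing the Mellin transform of
a Bessel function. The modulus of the resulting quotient of gamma functions is
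maximized along a line in the complex plane. Lastly, the maxima are shown to
decrease with the degree of the harmonic.

We keep the expansion in harmonics and replace these four steps by one
observation. In the variable $u=|x|^{a}/a$, the radial parts of $\cF_{k,a}$ are
unitary operators $U_{\nu}$ sending $e^{-tu}$ to $t^{-\nu-1}e^{-u/t}$. The Weyl
integral $W^{s}$ multiplies $e^{-tu}$ by $t^{-s}$. Hence
\begin{equation}\label{idea}
U_{\nu}=U_{\nu-s}W^{s}.
\end{equation}
For $s=2\beta/a$, the weight on the left of \eqref{pitt} is exactly the one for
which $U_{\nu-s}$ is unitary. So the transform disappears from the problem, and
only an average of dilations with a positive kernel remains to be estimated.

The ingredients are classical. In terms of Hankel transforms, the action on
exponentials is Tricomi's theorem, and relations of type \eqref{idea} were
studied by A.~Erd\'elyi and H.~Kober \cite{EK}. The estimate of $W^{s}$ is a
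Hardy inequality; see \cite[Ths.~319, 329]{HLP}. The closest work in method
that we know is by G.~Gasper and W.~Trebels \cite{GT}, who reduced the
boundedness of Laguerre and Hankel fractional integrals to that of fractional
integrals on the half-line. Our contribution is to notice that \eqref{idea}
gives \eqref{pitt} with no loss in the constant. The facts just mentioned are
proved below in the form needed. About $\cF_{k,a}$ we use only the eigenbasis
by which \eqref{def} is defined.

The paper is arranged as follows. Section~\ref{sec-rad} contains the
one-dimensional inequality, and Section~\ref{sec-pitt} derives \eqref{pitt}
from it. The logarithmic uncertainty principle is deduced in
Section~\ref{sec-log}. In Section~\ref{sec-fin} we relate the argument to
Bessel functions.

\section{Pitt's inequality on the half-line}\label{sec-rad}

For $\nu>-1$, let $L^{2}_{\nu}=L^{2}(\R_{+},u^{\nu}\,du)$, with norm
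$\|\cdot\|_{\nu}$, and let $L_{m}^{(\nu)}$ be the Laguerre polynomials. The
functions
\[
\ell_{m}^{\nu}(u)=L_{m}^{(\nu)}(2u)e^{-u},\qquad m\in\Z_{+},
\]
form an orthogonal basis of $L^{2}_{\nu}$ with
$\|\ell_{m}^{\nu}\|_{\nu}^{2}=2^{-\nu-1}\Gamma(m+\nu+1)/m!$, and their
generating function is
\begin{equation}\label{gen}
\sum_{m=0}^{\infty}z^{m}\ell_{m}^{\nu}(u)=
(1-z)^{-\nu-1}\exp\Bigl(-\frac{1+z}{1-z}\,u\Bigr),\qquad |z|<1;
\end{equation}
see \cite[(5.1.1), (5.1.9), Th.~5.7.1]{Sze}. Define a unitary operator
$U_{\nu}$ on $L^{2}_{\nu}$ by
\[
U_{\nu}\ell_{m}^{\nu}=(-1)^{m}\ell_{m}^{\nu},
\]
and write $e_{t}(u)=e^{-tu}$.

\begin{lemma}\label{lem-exp}
If $\nu>-1$ and $t>0$, then $U_{\nu}e_{t}=t^{-\nu-1}e_{1/t}$.
\end{lemma}

\begin{proof}
Take $z=(t-1)/(t+1)$, so that $(1+z)/(1-z)=t$. The series \eqref{gen} converges
in $L^{2}_{\nu}$, because $\|\ell_{m}^{\nu}\|_{\nu}$ grows at most
polynomially. Applying $U_{\nu}$ replaces $z$ by $-z$, whence
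$(1-z)^{-\nu-1}U_{\nu}e_{t}=(1+z)^{-\nu-1}e_{1/t}$.
\end{proof}

The Weyl integral of order $s>0$ is
\begin{equation}\label{weyl}
W^{s}g(u)=\frac{1}{\Gamma(s)}\int_{0}^{\infty}g(u+v)v^{s-1}\,dv
=\frac{1}{\Gamma(s)}\int_{0}^{1}u^{s}g(u/\tau)\,
\tau^{-s-1}(1-\tau)^{s-1}\,d\tau,
\end{equation}
where $u+v=u/\tau$. The first form shows that $W^{s}e_{t}=t^{-s}e_{t}$. For
$0<s<\nu+1$, put
\begin{equation}\label{K}
K(s,\nu)=\frac{1}{\Gamma(s)}\int_{0}^{1}\tau^{(\nu-s-1)/2}(1-\tau)^{s-1}\,d\tau
=\frac{\Gamma\bigl((\nu+1-s)/2\bigr)}{\Gamma\bigl((\nu+1+s)/2\bigr)}.
\end{equation}
The integrand decreases in $\nu$, and therefore so does $K(s,\nu)$.

\begin{theorem}\label{thm-rad}
Let $0<s<\nu+1$ and $g\in L^{2}_{\nu}\cap L^{2}_{\nu+s}$. Then
\begin{equation}\label{rad}
\|U_{\nu}g\|_{\nu-s}=\|W^{s}g\|_{\nu-s}\le K(s,\nu)\|g\|_{\nu+s}.
\end{equation}
The constant is sharp, even for $g\in C_{c}^{\infty}(0,\infty)$.
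\end{theorem}

\begin{proof}
\emph{The inequality.} The function $u^{s}g(u/\tau)$ has norm
$\tau^{(\nu+s+1)/2}\|g\|_{\nu+s}$ in $L^{2}_{\nu-s}$. Minkowski's integral
inequality, applied to the second form in \eqref{weyl}, shows that the integral
converges absolutely for almost every $u$ and that
$\|W^{s}g\|_{\nu-s}\le K(s,\nu)\|g\|_{\nu+s}$.

\emph{The equality.} Since $\nu-s>-1$, Lemma~\ref{lem-exp} applies to both
$\nu$ and $\nu-s$:
\[
U_{\nu-s}W^{s}e_{t}=t^{-s}\,t^{-(\nu-s)-1}e_{1/t}=U_{\nu}e_{t}.
\]
The $e_{t}$ span a dense subspace of
$X=L^{2}(\R_{+},(u^{\nu}+u^{\nu+s})\,du)$. Indeed, if $h\in X$ is orthogonal to
all of them, then $(u^{\nu}+u^{\nu+s})h(u)$ has zero Laplace transform, so
$h=0$. The operators $U_{\nu}\colon X\to L^{2}_{\nu}$ and
$U_{\nu-s}W^{s}\colon X\to L^{2}_{\nu-s}$ are bounded, and convergence in
either target space implies almost everywhere convergence of a subsequence.
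Hence $U_{\nu}g=U_{\nu-s}W^{s}g$ for all $g\in X$. It remains to recall that
$U_{\nu-s}$ is unitary on $L^{2}_{\nu-s}$.

\emph{Sharpness.} Let $\kappa>(\nu+1+s)/2$, so that $\kappa>s$. Take
$g(u)=u^{-\kappa}$ for $u\ge1$ and $g(u)=0$ for $u<1$. Then $g\in X$, and
\eqref{weyl} gives
\[
W^{s}g(u)=\frac{\Gamma(\kappa-s)}{\Gamma(\kappa)}\,u^{s}g(u),\qquad u\ge1.
\]
Thus $\|W^{s}g\|_{\nu-s}/\|g\|_{\nu+s}\ge\Gamma(\kappa-s)/\Gamma(\kappa)$,
which tends to $K(s,\nu)$ as $\kappa\downarrow(\nu+1+s)/2$. Finally, all terms
of \eqref{rad} are continuous on $X$, and $C_{c}^{\infty}(0,\infty)$ is dense
in $X$.
\end{proof}

\section{Pitt's inequality for the transform $\cF_{k,a}$}\label{sec-pitt}

We recall how \eqref{def} is defined. A $k$-harmonic is a homogeneous
polynomial annihilated by $\Delta_{k}$. Choose $k$-harmonics $Y_{n}^{j}$, of
degree $n$, whose restrictions to the unit sphere form an orthonormal basis of
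$L^{2}(\Sph,v_{k}(x')\,dx')$; see \cite[Chap.~5]{DX}. (For $d=1$ only $n=0,1$
occur.) Set
\[
\nu_{n}=\frac{2(\lambda_{k}+n)}{a}>-1.
\]
By \cite[Sect.~3 and Th.~5.1]{BKO}, the functions
\[
\Phi_{n,j,m}(x)=Y_{n}^{j}(x)\,\ell_{m}^{\nu_{n}}(|x|^{a}/a)
\]
form an orthogonal basis of $L^{2}(\R^{d},d\mu_{k,a})$ consisting of
eigenfunctions of $\Delta_{k,a}$, and \eqref{def} means that
\begin{equation}\label{eig}
\cF_{k,a}(\Phi_{n,j,m})=e^{-i\pi n/a}(-1)^{m}\Phi_{n,j,m}.
\end{equation}

\begin{theorem}\label{thm-pitt}
Let $a>0$, $2\lambda_{k}+a>0$, and $0\le\beta<\lambda_{k}+a/2$. Inequality
\eqref{pitt}, with the constant \eqref{const}, holds for every
$f\in L^{2}(\R^{d},d\mu_{k,a})$ such that $\||x|^{\beta}f\|<\infty$, and in
particular for $f\in\cS(\R^{d})$. The constant is sharp, even for radial
functions in $\cS(\R^{d})$.
\end{theorem}

\begin{proof}
The case $\beta=0$ is the unitarity of $\cF_{k,a}$. Let $\beta>0$ and
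$s=2\beta/a$. Then $0<s<\nu_{0}+1$ and $C(\beta,k,a)=a^{-s}K(s,\nu_{0})$.

Expand $f$ in $k$-harmonics on each sphere:
\[
f(x)=\sum_{n,j}Y_{n}^{j}(x)\,g_{nj}(|x|^{a}/a).
\]
With $r=|x|$ and $u=r^{a}/a$, the radial part of $d\mu_{k,a}$ is
$c_{k,a}r^{2\lambda_{k}+a-1}\,dr=c_{k,a}r^{2\lambda_{k}}\,du$. So Parseval's
identity on the sphere gives, for any real $\gamma$,
\begin{equation}\label{polar}
\bigl\||x|^{\gamma}f\bigr\|^{2}=a^{2\gamma/a}\sum_{n,j}w_{n}
\int_{0}^{\infty}|g_{nj}(u)|^{2}u^{\nu_{n}+2\gamma/a}\,du,\qquad
w_{n}=c_{k,a}a^{\nu_{n}},
\end{equation}
where both sides may be infinite. Taking $\gamma=0$ and $\gamma=\beta$, we see
that $g_{nj}\in L^{2}_{\nu_{n}}\cap L^{2}_{\nu_{n}+s}$. By \eqref{eig}, the
transform $\cF_{k,a}$ replaces $g_{nj}$ with
$e^{-i\pi n/a}U_{\nu_{n}}g_{nj}$. Therefore, by \eqref{polar},
Theorem~\ref{thm-rad}, and the inequality $K(s,\nu_{n})\le K(s,\nu_{0})$,
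\begin{align*}
\bigl\||y|^{-\beta}\cF_{k,a}(f)\bigr\|^{2}
&=a^{-s}\sum_{n,j}w_{n}\|U_{\nu_{n}}g_{nj}\|_{\nu_{n}-s}^{2}\\
&\le a^{-s}K^{2}(s,\nu_{0})\sum_{n,j}w_{n}\|g_{nj}\|_{\nu_{n}+s}^{2}
=a^{-2s}K^{2}(s,\nu_{0})\bigl\||x|^{\beta}f\bigr\|^{2}.
\end{align*}

If $g\in C_{c}^{\infty}(0,\infty)$, then $f(x)=g(|x|^{a}/a)$ is a radial
Schwartz function. For this $f$ only the term $n=0$ is present, so the constant
is sharp by Theorem~\ref{thm-rad}.
\end{proof}

Keeping the terms of a single degree $n$ in this proof, we recover
\cite[Cor.~4.2]{GIT} as well.

\begin{corollary}
Let $0<\beta<\lambda_{k}+n+a/2$. On Schwartz functions whose expansion contains
only $k$-harmonics of degree $n$, Pitt's inequality holds with the sharp
constant $a^{-2\beta/a}K(2\beta/a,\nu_{n})$.
\end{corollary}

\section{Logarithmic uncertainty principle}\label{sec-log}

The next result is \cite[Th.~5.1]{GIT}. We obtain it by Beckner's method of
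differentiating at $\beta=0$ \cite{Bec}. Since $\cF_{k,a}$ does not preserve
$\cS(\R^{d})$ when $a\ne2$ \cite{GITk}, we arrange the argument so that no
smoothness or decay of $\cF_{k,a}(f)$ is needed. As usual,
$\psi=\Gamma'/\Gamma$.

\begin{theorem}
Let $a>0$, $2\lambda_{k}+a>0$, and $f\in\cS(\R^{d})$. Then
\begin{multline*}
\int_{\R^{d}}\ln(|x|)|f(x)|^{2}\,d\mu_{k,a}(x)+
\int_{\R^{d}}\ln(|y|)|\cF_{k,a}(f)(y)|^{2}\,d\mu_{k,a}(y)\\
\ge\frac2a\Bigl(\psi\Bigl(\frac{\lambda_{k}}{a}+\frac12\Bigr)+\ln a\Bigr)
\|f\|^{2}.
\end{multline*}
\end{theorem}

\begin{proof}
Denote the two integrals by $I$ and $J$, and the right-hand side by
$D\|f\|^{2}$. The integral $I$ converges absolutely because $2\lambda_{k}+a>0$.
By Theorem~\ref{thm-pitt}, the negative part of the integrand in $J$ is
integrable. Thus $J\in(-\infty,+\infty]$, and we may assume that $J$ is finite.

Since $1-2\beta\ln|y|\le|y|^{-2\beta}$, unitarity and \eqref{pitt} give, for
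small $\beta>0$,
\[
\|f\|^{2}-2\beta J\le\varphi(\beta),\qquad
\varphi(\beta)=C^{2}(\beta,k,a)\bigl\||x|^{\beta}f\bigr\|^{2}.
\]
We have $\varphi(0)=\|f\|^{2}$. By \eqref{const}, the derivative of
$C(\beta,k,a)$ at $\beta=0$ is $-D$, so dominated convergence yields
$\varphi'(0)=2I-2D\|f\|^{2}$. Subtracting $\|f\|^{2}$, dividing by $2\beta$,
and letting $\beta\downarrow0$, we get $-J\le I-D\|f\|^{2}$.
\end{proof}

\section{Final remarks}\label{sec-fin}

The proof never needed the kernel of $U_{\nu}$. For comparison with
\cite{GIT}, we note that $U_{\nu}$ is the Hankel transform in Tricomi's form,
\[
U_{\nu}g(v)=\int_{0}^{\infty}g(u)\,(uv)^{-\nu/2}J_{\nu}(2\sqrt{uv}\,)\,
u^{\nu}\,du,
\]
and that \eqref{idea} is the operator version of Sonine's first finite
integral, which expresses $J_{\nu}$ as an average of dilates of $J_{\nu-s}$.

The factorization also explains the range of $\beta$ in \eqref{pitt}. The
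condition $\beta<\lambda_{k}+a/2$ says precisely that the lowered order
$\nu_{0}-s$ stays above $-1$, where the Hankel transform is unitary.

\begin{thebibliography}{99}

\bibitem{Bec}
W.~Beckner, \emph{Pitt's inequality and the uncertainty principle}, Proc. Amer.
Math. Soc. \textbf{123} (1995), 1897--1905.

\bibitem{BKO}
S.~Ben Sa\"{\i}d, T.~Kobayashi, and B.~{\O}rsted, \emph{Laguerre semigroup and
Dunkl operators}, Compos. Math. \textbf{148} (2012), 1265--1336.

\bibitem{DX}
C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal Polynomials of Several Variables},
Cambridge Univ. Press, 2001.

\bibitem{EK}
A.~Erd\'elyi and H.~Kober, \emph{Some remarks on Hankel transforms}, Quart. J.
Math. Oxford \textbf{11} (1940), 212--221.

\bibitem{GT}
G.~Gasper and W.~Trebels, \emph{Norm inequalities for fractional integrals of
Laguerre and Hermite expansions}, Tohoku Math. J. (2) \textbf{52} (2000),
251--260.

\bibitem{GIT}
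D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Pitt's inequalities
and uncertainty principle for generalized Fourier transform}, Int. Math. Res.
Not. (2016), 7179--7200. Statements are numbered as in arXiv:1507.06445.

\bibitem{GITd}
D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Sharp Pitt inequality
and logarithmic uncertainty principle for Dunkl transform in $L^{2}$},
J. Approx. Theory \textbf{202} (2016), 109--118.

\bibitem{GITk}
D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{On the kernel of the
$(\kappa,a)$-generalized Fourier transform}, Forum Math. Sigma \textbf{11}
(2023); arXiv:2210.15730.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge Univ. Press, 1952.

\bibitem{Her}
I.~W.~Herbst, \emph{Spectral theory of the operator
$(p^{2}+m^{2})^{1/2}-Ze^{2}/r$}, Comm. Math. Phys. \textbf{53} (1977),
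285--294.

\bibitem{MVS}
V.~Moroz and J.~Van Schaftingen, \emph{Nonlocal Hardy type inequalities with
optimal constants and remainder terms}, Ann. Univ. Buchar. Math. Ser.
\textbf{3} (2012), 187--200.

\bibitem{Omr}
S.~Omri, \emph{Logarithmic uncertainty principle for the Hankel transform},
Integral Transforms Spec. Funct. \textbf{22} (2011), 655--670.

\bibitem{Sol}
F.~Soltani, \emph{Pitt's inequality and logarithmic uncertainty principle for
the Dunkl transform on $\R$}, Acta Math. Hungar. \textbf{143} (2014), 480--490.

\bibitem{Sze}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Yaf}
D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct.
Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
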